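\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\gp}[1]{\langle #1 \rangle}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\MZ}{\mathbb{Z}}
\newcommand{\MQ}{\mathbb{Q}}
\newcommand{\MF}{\mathbb{F}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\DeclareMathOperator{\rk}{rk}

\title[A rank formula for quadratic equations]
{A rank formula for orientable quadratic equations in free metabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lysenok and Ushakov that solvability
of orientable quadratic equations in a free metabelian group is an
$\NP$-complete problem, and is decidable in polynomial time for a bounded
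number of variables. The search for the commutator variables is replaced by
an exact formula for the least genus, which is evaluated by one Smith normal
form.
\end{abstract}

\maketitle

\section{Introduction}

By an \emph{equation} in a group $G$ we mean an expression $W=1$, where $W$
is a word in variables, their inverses and elements of $G$. It is
\emph{solvable} if some values of the variables in $G$ make it true. The
\emph{Diophantine problem} for a class of equations asks which of them are
solvable. Here $G$ will be the free metabelian group $M_n$ with basis
$a_1,\dots,a_n$, $n\ge2$, and its elements are given by words in this basis.
In the \emph{uniform} problem the rank $n$ is a part of the input.

\subsection{Quadratic equations}
An equation is \emph{orientable quadratic} if each of its variables has
exactly two occurrences, with opposite exponents. Put $[x,y]=xyx^{-1}y^{-1}$.
The \emph{standard} equations of this kind are
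\begin{equation}\label{eq:main}
  [x_1,y_1]\cdots[x_g,y_g]=z_1c_1z_1^{-1}\cdots z_mc_mz_m^{-1}
  \qquad(g\ge0,\ m\ge1),
\end{equation}
with coefficients $c_j\in G$. The following fact is classical, see \cite{CE}.

\begin{proposition}\label{pr:standard}
An orientable quadratic equation in $k$ variables can be converted in
polynomial time, without affecting solvability, into an equation
\eqref{eq:main} with $2g+m=k+1$.
\end{proposition}

\begin{proof}
We may replace any variable by its inverse. If the occurrences of two
variables alternate, the word has the form
\[
  U_1xU_2yU_3x^{-1}U_4y^{-1}U_5=[x',y']\cdot U_1U_4U_3U_2U_5,
\]
where $x'=U_1x(U_1U_4U_3)^{-1}$ and $y'=U_1U_4U_3U_2\,y\,(U_1U_4)^{-1}$ can
be taken as new variables. Continue with the second factor until no two
variables alternate. Then remove the remaining variables, innermost first, by
$U_1zcz^{-1}U_2=z'cz'^{-1}\cdot U_1U_2$, where $z'=U_1z$. The last factor
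left is a constant $c_m$. Conjugate the equation by a new variable $z_m$, move
the commutators to the other side, and rename the variables.
\end{proof}

\subsection{Main results}
We give a new proof of the following results of Lysenok and Ushakov
\cite{LU21}.

\begin{theorem}\label{th:np}
For each $n\ge2$, solvability of orientable quadratic equations in $M_n$ is
decidable, and this problem is $\NP$-complete.
\end{theorem}

\begin{theorem}\label{th:p}
If $n$ and $m$ are fixed, then solvability of \eqref{eq:main} in $M_n$ is
decidable in polynomial time. In particular, this holds for orientable
quadratic equations in $M_n$ with a bounded number of variables.
\end{theorem}

\begin{theorem}\label{th:uniform}
The uniform version of the problem in Theorem \ref{th:np} is also
$\NP$-complete.
\end{theorem}

\subsection{Known facts and comparison with earlier work}
Arbitrary equations in $M_n$ are undecidable by a theorem of Roman'kov
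\cite{Rom}. Equations \eqref{eq:main} with $g=0$ were treated in \cite{LU16}.
For general $g$, the proof in \cite{LU21} (we refer to its arXiv version)
reduces the equation to a system \eqref{eq:reduced} in an abelian group $L/Q$,
where $L\le\MZ^n$ is an unknown lattice. Most of the work then goes into
bounding $L$, bounding a solution of the system, and following these bounds
through several changes of basis. The tools are Hermite reduced bases,
symplectic transformations, and estimates of volumes and angles in
$\mathbb R^n$ and in its exterior square.

We keep the reduction of \cite{LU21} (Proposition \ref{pr:reduction}) and
prove it in full. The three subsequent steps are replaced by a formula for the
least $g$ for which \eqref{eq:reduced} is solvable (Proposition
\ref{pr:formula}). With this formula a solution of the system never has to be
bounded or found. The formula also shows that the least $g$ does not increase
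on passing to a subgroup. Hence $L$ can be replaced by the lattice of cycles
of a graph with at most $\sum|c_j|$ edges.

Several other ingredients come from earlier work. The shifting of components
in Proposition \ref{pr:small} is the cluster argument of \cite{LU16,LU21}.
The observation that only short vectors of $L$ are responsible for
cancellation appears in \cite{LU21}. Similar arguments are used for wreath
products of abelian groups \cite{BDPW,UW}, where the exterior square is absent
and only the number of generators of a subgroup matters. Our hardness proof is
the tiling reduction of \cite{LU16}, with bars instead of squares.

Over a field, the expression $\dim-\frac12\rk$ in our formula is familiar from
symplectic linear algebra; for example, it counts the qubits needed to realize
given commutation relations \cite{Gun}. For a finite abelian group, solutions
of \eqref{eq:reduced} correspond to its free actions on surfaces. These are
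classified in \cite{Edm,Zim,Vin}, and we claim no priority for the formula in
that case.

Apart from textbook material, we use two results without proof: the Smith
normal form is computable in polynomial time, and \textsc{3-Partition} is
strongly $\NP$-complete. Both are stated in Section \ref{se:complexity}.

\section{Preliminaries}

Let $F$ be the free group on $a_1,\dots,a_n$, let $M=M_n=F/F''$, and let
$A=F/F'=\MZ^n$. The image of $x$ in $A$ is denoted by $\bar x$. We write
$|\cdot|$ for the length of a word and for the $\ell_1$-norm on $A$. For
$L\le A$, let $F(L)$ and $M(L)$ be the preimages of $L$ in $F$ and $M$.

\subsection{Words as 1-chains}
Let $\Ga/L$ be the graph with vertex set $A/L$ and, for each vertex $q$ and
each $i$, an edge labeled $a_i$ from $q$ to $q+\bar a_i$. Reading labels
identifies $\pi_1(\Ga/L,0)$ with $F(L)$. For a word $w$, let $\tau_L(w)$ be
the integral 1-chain of the path that starts at $0$ and has label $w$. The
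group $A$ acts on $\Ga/L$ by translations, and $a\cdot\rho$ denotes the
translate of a chain $\rho$ by $a\in A$. For $L=0$ the next lemma is the usual
solution of the word problem in $M$, see \cite{DLS,MRUV}.

\begin{lemma}\label{lm:tau}
$\tau_L(w)=0$ if and only if $w$ represents an element of the commutator
subgroup $M(L)'$.
\end{lemma}

\begin{proof}
A path with zero 1-chain is closed. A loop in a graph has zero 1-chain exactly
when it lies in the commutator subgroup of the fundamental group. So
$\tau_L(w)=0$ means that $w\in F(L)'$. Since $F(L)'\supseteq F''$, the group
$F(L)'$ is the full preimage of $M(L)'$.
\end{proof}

\subsection{Exterior square}
For an abelian group $R$, let $\La^2R=(R\otimes R)/\gp{x\otimes x:x\in R}$.
If $S\le R$, the kernel of $\La^2R\to\La^2(R/S)$ is generated by the elements
$x\wedge s$ with $x\in R$, $s\in S$. If $R$ is a lattice or a vector space
with a chosen basis, we record elements of $\La^2R$ by alternating matrices,
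so that $u\wedge v$ has matrix $uv^T-vu^T$. A linear map with matrix $U$ then
acts by $H\mapsto UHU^T$. In particular, an element $h$ of the exterior square
of a vector space has a well-defined rank $\rk h$. This rank is even, and
linear maps do not increase it. For $L\le A$ we regard $\La^2L$ as a subgroup
of $\La^2A$, which is legitimate because a basis of $L$ extends to a basis of
$\MQ^n$.

The product $(a,\alpha)(b,\beta)=(a+b,\,\alpha+\beta+\frac12a\wedge b)$ makes
$A\times\frac12\La^2A$ a nilpotent group of class~2. Hence
$a_i\mapsto(\bar a_i,0)$ extends to a homomorphism $x\mapsto(\bar x,\phi(x))$
defined on $M$. From $\phi(xy)=\phi(x)+\phi(y)+\frac12\bar x\wedge\bar y$ we
get
\[
  \phi([x,y])=\bar x\wedge\bar y,\qquad
  \phi(xyx^{-1})=\phi(y)+\bar x\wedge\bar y .
\]
The restriction of $\phi$ to $M'$ is a homomorphism, and it maps $M(L)'$ into
$\La^2L$.

\begin{lemma}\label{lm:phi}
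If $x\in M(L)'$ and $\phi(x)=0$, then $x\in[M',M(L)]$.
\end{lemma}

\begin{proof}
Lift a basis of $L$ to $b_1,\dots,b_r\in M$, so that
$M(L)=\gp{M',b_1,\dots,b_r}$. Modulo $[M',M(L)]$ the subgroup $M'$ is central
in $M(L)$, and the commutator is therefore bilinear. Thus $x$ is congruent to
a product $\prod_{i<j}[b_i,b_j]^{k_{ij}}$. As $\phi$ vanishes on $[M',M(L)]$,
we have $\sum_{i<j}k_{ij}\,\bar b_i\wedge\bar b_j=\phi(x)=0$, and all $k_{ij}$
are zero.
\end{proof}

\section{Abelian reduction}

Fix an equation \eqref{eq:main} in $M$. Put $Q=\gp{\bar c_1,\dots,\bar c_m}$
and $N=\sum_j|c_j|$. For a tuple of words $\bw=(w_1,\dots,w_m)$ put
\[
  d(\bw)=w_1c_1w_1^{-1}\cdots w_mc_mw_m^{-1}.
\]
If $Q\le L\le A$, then every path in $\Ga/L$ with label $c_j$ is closed, and
we have
\begin{equation}\label{eq:d}
\begin{aligned}
  \tau_L(d(\bw))&=\sum\nolimits_j\bar w_j\cdot\tau_L(c_j),\\
  \phi(d(\bw))&=\phi(c_1\cdots c_m)+\sum\nolimits_j\bar w_j\wedge\bar c_j .
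\end{aligned}
\end{equation}
Call a pair $(\bw,L)$ \emph{admissible} if $Q\le L\le A$ and
$\tau_L(d(\bw))=0$. By Lemma \ref{lm:tau}, the last condition says that
$d(\bw)\in M(L)'$. For an admissible pair $\phi(d(\bw))$ lies in $\La^2L$,
and we denote its image in $\La^2(L/Q)$ by $h(\bw,L)$. By \eqref{eq:d}, for a
given $L$ both admissibility and $h(\bw,L)$ depend only on the cosets
$\bar w_j+L$.

For a finitely generated abelian group $R$ and $h\in\La^2R$, consider the
system
\begin{equation}\label{eq:reduced}
  \gp{u_1,v_1,\dots,u_g,v_g}=R,\qquad \sum_{i=1}^g u_i\wedge v_i=h
\end{equation}
in unknowns $u_i,v_i\in R$. Let the \emph{genus} $\gamma(R,h)$ be the least
$g$ for which it is solvable. Since pairs $(u,0)$ can be added without changing
the sum, the genus is finite and the system is solvable for all
$g\ge\gamma(R,h)$.

\begin{proposition}\label{pr:reduction}
Equation \eqref{eq:main} is solvable if and only if
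$\gamma(L/Q,h(\bw,L))\le g$ for some admissible pair $(\bw,L)$.
\end{proposition}

\begin{proof}
Suppose that $\prod_i[u_i,v_i]=d(\bw)$ in $M$. Let $L$ be generated by $Q$
and all $\bar u_i,\bar v_i$. Then $d(\bw)\in M(L)'$, and the images of
$u_i,v_i$ in $L/Q$ solve \eqref{eq:reduced} for $h=h(\bw,L)$.

Conversely, let $(\bw,L)$ be as in the statement, and lift a solution of
\eqref{eq:reduced} to elements $u_i,v_i\in M(L)$. The difference
$\sum_i\bar u_i\wedge\bar v_i-\phi(d(\bw))$ vanishes in $\La^2(L/Q)$, so it
equals $\sum_j\bar t_j\wedge\bar c_j$ for some $t_j\in F(L)$. Replace each
$w_j$ by $t_jw_j$. The pair remains admissible, and by \eqref{eq:d} the
difference becomes zero. Lemma \ref{lm:phi} now gives
\[
  \varepsilon:=[u_1,v_1]\cdots[u_g,v_g]\,d(\bw)^{-1}\in[M',M(L)].
\]

For $x\in M$, the map $\xi\mapsto[\xi,x]$ is an endomorphism of the abelian
group $M'$. It depends only on $\bar x$ and commutes with conjugation, so its
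image $[M',x]$ is normal in $M$. The elements $u_i,v_i,c_j$ together with $M'$
generate $M(L)$. Therefore
\[
  [M',M(L)]=\prod_i[M',u_i]\,[M',v_i]\ \prod_j[M',c_j],
\]
because modulo the right-hand side all these generators centralize $M'$. For
$\xi,\eta,\zeta\in M'$ we have
\[
  [\xi u,\eta v]=[\xi,v]\,[\eta,u]^{-1}[u,v],\qquad
  (\zeta w)c(\zeta w)^{-1}=[\zeta,c]\,wcw^{-1}.
\]
By these identities and normality, multiplying $u_i$, $v_i$ or $w_j$ by a
suitable element of $M'$ multiplies $\varepsilon$ by any prescribed element of
$[M',v_i]$, $[M',u_i]$ or $[M',c_j]$, respectively. Such a change does not
affect any of these subgroups. Adjusting the variables one at a time, we make
$\varepsilon=1$.
\end{proof}

\subsection{Restricting to finitely many pairs}
Call a pair $(\bw,L)$ \emph{small} if $|w_j|\le N$ for all $j$ and $L$ has a
basis of vectors of norm at most $nN$.

\begin{proposition}\label{pr:small}
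For every admissible pair $(\bw,L)$ there is a small admissible pair
$(\bw^*,L^*)$ with $L^*\le L$ such that the map $\La^2(L^*/Q)\to\La^2(L/Q)$
takes $h(\bw^*,L^*)$ to $h(\bw,L)$.
\end{proposition}

\begin{proof}
Let $\ell_j$ be the loop in $\Ga/L$ with origin $\bar w_j+L$ and label $c_j$.
The union $\De$ of these loops is a subgraph with at most $N$ edges. By
admissibility, the 1-chains of the $\ell_j$ add up to zero.

Let $J$ be the set of indices of the loops in one connected component of $\De$.
Different components share no edges, so the 1-chains with $j\in J$ already add
up to zero. Summing the coefficients of the edges with a given label, we find
that $\sum_{j\in J}\bar c_j=0$. Hence adding the same vector to all $\bar w_j$,
$j\in J$, changes neither of the expressions \eqref{eq:d}. Translating every
component in this way so that it passes through $0$, we may assume that $\De$
is connected and contains $0$.

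Let $w_j^*$ be the label of a simple path in $\De$ from $0$ to the origin of
$\ell_j$. Then $|w_j^*|\le N$ and $\bar w_j^*\in\bar w_j+L$, so $(\bw^*,L)$ is
admissible and $h(\bw^*,L)=h(\bw,L)$. Let $\Pi=\pi_1(\De,0)\le F(L)$ and let
$L^*$ be the image of $\Pi$ in $A$. Each word $w_j^*c_j(w_j^*)^{-1}$ labels a
loop in $\De$ at $0$, whence $Q\le L^*\le L$. The loop in $\De$ labeled
$d(\bw^*)$ has zero 1-chain, so $d(\bw^*)\in\Pi'\le F(L^*)'$. Thus
$(\bw^*,L^*)$ is admissible. Moreover, $h(\bw^*,L^*)$ maps to $h(\bw^*,L)$,
since both are images of $\phi(d(\bw^*))\in\La^2L^*$.

It remains to find a short basis. The homology of $\De$ is generated by simple
cycles, so $L^*$ is generated by vectors of norm at most $N$. Choose a maximal
linearly independent set $s_1,\dots,s_r$ among them. For each $i$ take a vector
$b_i=t_1s_1+\dots+t_is_i\in L^*$, with rational coefficients, whose last
coefficient $t_i$ is positive and as small as possible. By induction,
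$b_1,\dots,b_i$ is a basis of $L^*\cap(\MQ s_1+\dots+\MQ s_i)$. We have
$t_i\le1$, and the other coefficients can be reduced modulo $1$. Then
$|b_i|\le nN$.
\end{proof}

\section{Solution of the reduced problem}

Let $R$ be a finitely generated abelian group and $h\in\La^2R$. For a prime
$p$, let $R_p$ be the $\MF_p$-vector space $R/pR$, let $h_p$ be the image of
$h$ in $\La^2R_p$, and put
\[
  \gamma_p(R,h)=\dim R_p-\tfrac12\rk h_p .
\]

\begin{proposition}\label{pr:formula}
$\gamma(R,h)=\max_p\gamma_p(R,h)$.
\end{proposition}

\begin{proof}
Take a solution of \eqref{eq:reduced} and a prime $p$, and let $k=\dim R_p$.
The images of $u_1,v_1,\dots,u_g,v_g$ in $R_p$ are the columns of a
$k\times2g$ matrix $U$ of rank $k$. The matrix of $h_p$ is $(U\Omega)U^T$,
where $\Omega$ is the standard invertible alternating matrix of size $2g$.
Sylvester's rank inequality gives $\rk h_p\ge k+k-2g$, that is,
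$\gamma_p(R,h)\le g$.

Conversely, assume that $\gamma_p(R,h)\le g$ for all $p$. We solve
\eqref{eq:reduced} by induction on $g$. If $R=0$, take all unknowns to be zero.
Otherwise $R_p\ne0$ for some $p$, and then $g\ge\frac12\dim R_p>0$. Write
\[
  R=\MZ/d_1\oplus\dots\oplus\MZ/d_l,\qquad d_1\mid d_2\mid\dots\mid d_l,
\]
where $d_i=0$ is allowed. Let $e$ generate the last summand and let $S$ be the
sum of the others. If $R_p\ne0$, then $p$ divides $d_l$, so $e$ is nonzero in
$R_p=\MF_pe\oplus S_p$. Write
\[
  h=e\wedge v+f,\qquad v\in S,\quad f\in\La^2S.
\]
Put $R^*=S/\gp v$ and let $h^*$ be the image of $f$ in $\La^2R^*$.

We claim that $\gamma_p(R^*,h^*)\le g-1$ for every $p$. If $R_p=0$, then
$R_p^*=0$ and the claim holds. If $R_p\ne0$, there are two cases.
\begin{enumerate}
\item $v=0$ in $S_p$. Then $R_p^*=S_p$ and $h_p=f_p=h_p^*$. The dimension
drops by $1$ and the rank is unchanged.
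\item $v\ne0$ in $S_p$. Write $S_p=\MF_pv\oplus T$ and $f_p=t\wedge v+f'$,
with $t\in T$ and $f'\in\La^2T$. Then $(R_p^*,h_p^*)$ is isomorphic to
$(T,f')$, whereas
\[
  R_p=\gp{e+t,\,v}\oplus T,\qquad h_p=(e+t)\wedge v+f'.
\]
The dimension and the rank both drop by $2$.
\end{enumerate}
In each case $\gamma_p$ drops by $1$, and the claim follows.

By induction, the system for $(R^*,h^*)$ has a solution with $g-1$ pairs. Lift
it to $u_1,v_1,\dots,u_{g-1},v_{g-1}\in S$. These elements together with $v$
generate $S$, and $f=\sum_{i<g}u_i\wedge v_i+s\wedge v$ for some $s\in S$.
Setting $u_g=e+s$ and $v_g=v$ gives a solution of \eqref{eq:reduced}.
\end{proof}

\begin{corollary}\label{co:monotone}
If $R^*\le R$ and $h^*\in\La^2R^*$ maps to $h\in\La^2R$, then
$\gamma(R^*,h^*)\le\gamma(R,h)$.
\end{corollary}

\begin{proof}
The number $\dim R_p$ is the sum of the torsion-free rank of $R$ and the
dimension of $\{x\in R:px=0\}$. Hence $\dim R_p^*\le\dim R_p$. The linear map
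$R_p^*\to R_p$ takes $h_p^*$ to $h_p$, so $\rk h_p^*\ge\rk h_p$.
\end{proof}

The maximum over all primes can be read from a single integer matrix.

\begin{corollary}\label{co:smith}
Let $R$ be the quotient of $\MZ^r$ by the columns of an integer $r\times m$
matrix $C$, and let $h\in\La^2R$ be the image of an element of $\La^2\MZ^r$
with matrix $H$. Then $\gamma(R,h)=r-\nu/2$, where $\nu$ is the number of ones
in the Smith normal form of
\[
  B=\begin{pmatrix}H&C\\-C^T&0\end{pmatrix}.
\]
\end{corollary}

\begin{proof}
Work over $\MF_p$ and let $s$ be the rank of $C$. Replacing $H,C$ by
$UHU^T,UCV$ with invertible $U,V$ preserves the rank of $B$, so we may assume
that $C=\left(\begin{smallmatrix}I_s&0\\0&0\end{smallmatrix}\right)$. Then
$\dim R_p=r-s$, and the matrix of $h_p$ is obtained by deleting the first $s$
rows and columns of $H$. In $B$ these rows and columns of $H$ can be cleared
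using the blocks $\pm I_s$. So the rank of $B$ over $\MF_p$ is
$\rk_pB=2s+\rk h_p$, and $\gamma_p(R,h)=r-\frac12\rk_pB$. Finally, $\rk_pB$
counts the diagonal entries of the Smith normal form that are not divisible by
$p$. Each of these entries divides the next, whence $\min_p\rk_pB=\nu$.
\end{proof}

\section{Complexity analysis}\label{se:complexity}

Propositions \ref{pr:reduction} and \ref{pr:small} and Corollary
\ref{co:monotone} immediately give the following criterion.

\begin{corollary}\label{co:criterion}
Equation \eqref{eq:main} is solvable if and only if
$\gamma(L/Q,h(\bw,L))\le g$ for some small admissible pair $(\bw,L)$.\qed
\end{corollary}

We now prove Theorems \ref{th:np}--\ref{th:uniform}. By Proposition
\ref{pr:standard} it suffices to consider equations \eqref{eq:main}. Killing
generators that do not occur in the equation is a retraction of $M$, so
solvability does not depend on their presence. Thus in the uniform problem we
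may assume that $n$ is bounded by the size of the input. We use the fact that
the Smith normal form of an integer matrix, with entries in binary, is
computable in time polynomial in the size of the matrix \cite{KB,Sto}.

\emph{Membership in $\NP$.}
A certificate consists of words $w_1,\dots,w_m$ of length at most $N$ and an
integer $n\times r$ matrix $P$ whose columns are linearly independent and have
norm at most $nN$. Let $L$ be the lattice generated by the columns. Gaussian
elimination verifies their independence and gives a rational matrix $E$ with
$EP=I_r$. A vector $x$ lies in $L$ exactly when $Ex$ is integral and $PEx=x$.
We can therefore test whether $Q\le L$, compare vertices of $\Ga/L$, and test
whether $\tau_L(d(\bw))=0$.

If the pair is admissible, compute the matrix $\Phi$ of $\phi(d(\bw))$ letter
by letter. In the given basis of $L$, this element has matrix $H=E\Phi E^T$,
and $Q$ is generated by the columns of $C=(E\bar c_1,\dots,E\bar c_m)$. Find
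$\nu$ as in Corollary \ref{co:smith}, and accept if $r-\nu/2\le g$. By
Corollary \ref{co:criterion}, an accepted certificate exists exactly when the
equation is solvable. The size of a certificate and the time needed to check
it are polynomial in $n$ and the length of the equation. Hence the uniform
problem, and the problem for each $M_n$, belong to $\NP$. In particular, they
are decidable.

\emph{Fixed $n$ and $m$.}
By \eqref{eq:d}, the outcome of the test depends only on $P$ and the vectors
$\bar w_j$. So it suffices to try at most $(2N+1)^{nm}(2nN+1)^{n^2}$
certificates, which is polynomial in $N$. This proves Theorem \ref{th:p}.

\emph{$\NP$-hardness.}
An instance of \textsc{3-Partition} consists of positive integers $t$ and
$s_1,\dots,s_{3k}$, written in unary, with $t/4<s_j<t/2$ and $\sum_js_j=kt$.
It is $\NP$-complete to decide whether the $s_j$ can be divided into $k$
groups, each with sum $t$ \cite{GJ}. Consider the equation
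\[
  z_0[a_1^t,a_2^k]z_0^{-1}=\prod_{j=1}^{3k}z_j[a_1^{s_j},a_2]z_j^{-1},
\]
which has polynomial length. As noted above, we may take $n=2$. Apply Lemma
\ref{lm:tau} with $L=0$, so that $\Ga/L$ is the square grid in the plane and
$M(L)'=1$. The equation is solvable exactly when the boundary of a $t\times k$
rectangle is the sum of the boundaries of suitable integer translates of the
horizontal $s_j\times1$ bars. A finite integral combination of unit squares is
determined by its boundary. So the condition says that the bars tile the
rectangle, and the rows of such a tiling are precisely the groups of a required
partition. This gives $\NP$-hardness for every $n\ge2$ and completes the proof
of Theorems \ref{th:np} and \ref{th:uniform}.

\section{Open problems}

The question from \cite{LU21} about non-orientable quadratic equations is not
addressed here. One may ask whether it also reduces to a formula like the one
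in Proposition \ref{pr:formula}.

For $m=1$, minimizing $r-\nu/2$ over the small admissible pairs gives the
commutator length of an element $c_1\in M_n'$. This takes polynomial time for
each $n$, but the degree of our bound grows with $n$. Can commutator length in
$M_n$ be computed in polynomial time when $n$ is a part of the input?

\begin{thebibliography}{99}

\bibitem{BDPW}
L.~Bartholdi, R.~Dong, L.~Pernak, J.~P.~W\"achter,
\emph{Equations in wreath products}, arXiv:2410.04905.

\bibitem{CE}
L.~Comerford, C.~Edmunds,
\emph{Quadratic equations over free groups and free products},
J. Algebra \textbf{68} (1981), 276--297.

\bibitem{DLS}
C.~Droms, J.~Lewin, H.~Servatius,
\emph{The length of elements in free solvable groups},
Proc. Amer. Math. Soc. \textbf{119} (1993), 27--33.

\bibitem{Edm}
A.~L.~Edmonds, \emph{Surface symmetry I},
Michigan Math. J. \textbf{29} (1982), 171--183.

\bibitem{GJ}
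M.~R.~Garey, D.~S.~Johnson,
\emph{Computers and intractability: a guide to the theory of NP-completeness},
Freeman, 1979.

\bibitem{Gun}
L.~G.~Gunderman,
\emph{Transforming collections of Pauli operators into equivalent collections
of Pauli operators over minimal registers}, arXiv:2206.13040.

\bibitem{KB}
R.~Kannan, A.~Bachem,
\emph{Polynomial algorithms for computing the Smith and Hermite normal forms
of an integer matrix}, SIAM J. Comput. \textbf{8} (1979), 499--507.

\bibitem{LU16}
I.~Lysenok, A.~Ushakov,
\emph{Spherical quadratic equations in free metabelian groups},
Proc. Amer. Math. Soc. \textbf{144} (2016), 1383--1390.

\bibitem{LU21}
I.~Lysenok, A.~Ushakov,
\emph{Orientable quadratic equations in free metabelian groups},
J. Algebra \textbf{581} (2021), 303--326; arXiv:1804.06018.

\bibitem{MRUV}
A.~Miasnikov, V.~Roman'kov, A.~Ushakov, A.~Vershik,
\emph{The word and geodesic problems in free solvable groups},
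Trans. Amer. Math. Soc. \textbf{362} (2010), 4655--4682.

\bibitem{Rom}
V.~Roman'kov, \emph{Equations in free metabelian groups},
Sib. Math. J. \textbf{20} (1979), 469--471.

\bibitem{Sto}
A.~Storjohann, \emph{Algorithms for matrix canonical forms},
Ph.D. thesis, ETH Zurich, 2000.

\bibitem{UW}
A.~Ushakov, C.~Weiers,
\emph{Orientable quadratic equations in wreath products}, arXiv:2503.01929.

\bibitem{Vin}
E.~B.~Vinberg, \emph{On abelian coverings of surfaces},
Michigan Math. J. \textbf{55} (2007), no.~3.

\bibitem{Zim}
B.~Zimmermann, \emph{Finite abelian group actions on surfaces},
Yokohama Math. J. \textbf{38} (1990), 13--21.

\end{thebibliography}

\end{document}
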